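\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[utf8]{inputenc}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}
\usepackage[top=3cm, bottom=3cm, left=2cm, right=2.5cm]{geometry}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\rmd}{{\rm d}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\trel}{t_{\rm rel}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\diag}{diag}
\renewcommand{\tilde}{\widetilde}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{remark}[theorem]{Remark}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{question}[theorem]{Question}

\begin{document}
\title[Higher-order singularities of the Mode-Coupling Equation]{Logarithmic relaxation and rates of convergence at higher-order singularities of the Mode-Coupling Equation; applications to spherical spin glasses}
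\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the overdamped mode-coupling equation of the glass transition, with finitely many components, near a singularity of type $A_k$, $k\geq3$. Our main result is a uniform estimate of the time the solution needs to reach a given level. We prove the laws derived formally by G\"otze, Haussmann, Sj\"ogren and Sperl: the critical decay $(\log t)^{-2/(k-2)}$, the elliptic scaling law and the logarithmic relaxation law. We also determine the relaxation time up to a constant factor. At transversal distance $\sigma$ from a cusp, it is of order $|\sigma|^{-4\zeta(3)/\pi^2}\exp(c_\pm|\sigma|^{-1/6})$. An application to a spherical spin glass is given.
\end{abstract}

\maketitle

\section{Introduction and Motivations}

\subsection{Mode-Coupling Equation and application to glassy dynamics}
The subject of this paper is the long-time behavior of the overdamped \emph{Mode-Coupling Equation} (MCE)
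\begin{equation}
\label{eq:MCE}
\tau_q\phi_q'(t)+\phi_q(t)+\int_0^tF_q(\phi(t-u))\,\phi_q'(u)\,\rmd u=0,\qquad \phi_q(0)=1,\quad q=1,\ldots,M.
\end{equation}
The unknown is $\phi=(\phi_1,\ldots,\phi_M)$, and the times $\tau_q>0$ are fixed. The map $F:\R^M\to\R^M$ is \emph{admissible}: it is polynomial, of degree at most some fixed integer, with nonnegative coefficients and $F(0)=0$. Its coefficients are the control parameters.

Equations of this type were introduced in \cite{BGS,Leu} to describe how a dense liquid freezes into a glass. There, $\phi_q$ is the correlation function of density fluctuations at wave number $q$, and \eqref{eq:MCE} is the version used for colloids. We refer to the monograph \cite{Gbook} for the theory. With $M=1$, the same equation governs the equilibrium Langevin dynamics of spherical spin glasses \cite{CHS,DGM,DS}.

\subsection{Subcriticality and criticality for the MCE}
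\subsubsection{The theorem of G\"otze and Sj\"ogren}
Set $\Psi(y)=y/(1-y)$ and
\[
H_q(p):=\Psi(p_q)-F_q(p),\qquad p\in(-\infty,1)^M.
\]
The following is the only result on \eqref{eq:MCE} that we take from the literature.

\begin{theorem}[\cite{GS95}, see also \cite{FV,Gbook}]
\label{th:GS}
For admissible $F$, Equation \eqref{eq:MCE} has a unique solution on $[0,+\infty)$. Each $\phi_q$ is completely monotone, that is, the Laplace transform of a probability measure on $[0,+\infty)$. The solution depends continuously on $F$, locally uniformly in $t$. Its limit $\phi(\infty)$ is the largest solution of $H(p)=0$ in $[0,1)^M$.
\end{theorem}

\subsubsection{A nonlinear renewal equation}
Let $p=\phi(\infty)$, $G=\phi-p$ and $\nu_q=-\phi_q'\geq0$. Using $F_q(p)=\Psi(p_q)$, one rewrites \eqref{eq:MCE} as
\begin{equation}
\label{eq:renewal}
\frac{G_q(t)}{1-p_q}=\tau_q\nu_q(t)+\int_0^t\nu_q(t-u)\big[F_q(p+G(u))-F_q(p)\big]\rmd u .
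\end{equation}
This is a nonlinear renewal equation whose kernel $\nu_q$ depends on the solution and has mass $1-p_q$.

For renewal equations with a prescribed kernel, Duval and Lu\c{c}on \cite{DL} show that stability and rates of convergence are governed by a \emph{local gain}: the mass of the kernel times the slope of the nonlinearity at the equilibrium. For \eqref{eq:renewal}, the local gain is the spectral radius of the classical stability matrix $\diag((1-p_q)^2)\,DF(p)$. When it is smaller than $1$, convergence is exponentially fast \cite{GS95,FV}. The parameters at which it equals $1$ are the \emph{glass transition singularities}.

\subsection{Higher-order singularities}
\subsubsection{The predictions}
\label{sec:predictions}
At a singularity, $\phi(\infty)$ is a zero of $H$ of some multiplicity $k\geq2$, and one speaks of type $A_k$. Type $A_2$ is associated with power laws \cite{Gbook} and is not discussed here. The types $k\geq3$ (the cusp $A_3$, the swallowtail $A_4$, and so on) behave very differently. They occur for colloids with short-range attraction \cite{Daw}, where their signature has been seen in simulations \cite{STZ}. Formal expansions lead to three predictions.
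\begin{enumerate}[label=(\roman*)]
\item Near the singularity, $\phi$ is an affine function of $\log t$ on a large time window \cite{GH,GSp02}.
\item At the singularity, $\phi(t)-\phi(\infty)$ decays like $(\log t)^{-2/(k-2)}$. For $k=3$ the first correction has relative size $\log\log t/\log t$ \cite{GS89,GSp04}.
\item Both regimes are part of a scaling law in the variable $\log t$, given for $k=3$ by the Weierstrass function $\wp$ \cite{GS89}. In particular, the characteristic times grow faster than any power of the inverse distance to the singularity.
\end{enumerate}

\subsubsection{Comments on the existing results}
These derivations assume that $\phi$ varies slowly, and then expand its Laplace transform in powers of $\rmd/\rmd\log t$. The rigorous literature deals with existence, complete monotonicity, the long-time limit, and exponential convergence away from singularities \cite{Hau,GS95,FV,DGM,Fr}. To our knowledge, none of (i)--(iii) has been proved, even for $M=1$. This leads to

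\begin{question}
\label{qu:main}
\begin{enumerate}[label=(\alph*)]
\item Does the solution of \eqref{eq:MCE} obey (i), (ii) and (iii)?
\item At subcritical parameters close to a higher-order singularity, what is the exponential rate of convergence to equilibrium?
\end{enumerate}
\end{question}

\subsection{Contributions of this paper}
We answer Question~\ref{qu:main} for every $M\geq1$ and every $k\geq3$, under the usual assumption that the stability matrix is irreducible.

\subsubsection{Passage times and asymptotic laws}
Theorem~\ref{th:passage} estimates the logarithm of the time at which the solution reaches a given level, uniformly in a full neighborhood of the singularity. Predictions (ii) and (iii) follow (Theorems~\ref{th:critical} and~\ref{th:scaling}). Prediction (i) is Theorem~\ref{th:log}.

\subsubsection{The relaxation time}
Theorem~\ref{th:gap} answers Question~\ref{qu:main}(b). Along the paths of the scaling law that end at a simple zero, it gives the relaxation time up to a constant factor. The dominant exponential factor is the one suggested by \cite{GS89}. It comes with a power prefactor, of exponent $\zeta(3)/\zeta(2)$, that we have not seen stated before.

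\subsubsection{Method}
We apply three arguments to the MCE. The first traps a solution by means of a maximum principle. We run it in the logarithm of the Laplace variable, where \eqref{eq:MCE} has a nonnegative memory kernel (Lemma~\ref{lem:cov}), and the trapped quantity is a time shift. The second differentiates the equation to obtain a linear renewal equation with a nonnegative kernel, and propagates information along the support of that kernel. It resembles an argument of \cite{DL} and gives a rigidity result (Proposition~\ref{prop:liouville}). The third, adapted from \cite{DL}, separates the times before and after entrance in a neighborhood where the local gain is below $1$. We apply it to \eqref{eq:renewal}.

The reduction of the fixed-point equation to one variable is classical \cite{GS95}, and so is the use of blow-up limits together with a rigidity theorem. The form of our approximate solution comes from the formal expansions of \cite{GS89,GSp04}.

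\subsection{Perspectives}
We use complete monotonicity throughout, so the equation with an inertial term $\phi_q''$ is not covered. We also do not prove that the bounded errors in Theorems~\ref{th:passage} and~\ref{th:gap} converge, which would identify the constant factor in the relaxation time.

\subsection{Organisation of the paper}
Section~\ref{sec:main} states the results and Section~\ref{sec:examples} treats examples. Section~\ref{sec:reduction} reduces \eqref{eq:MCE} to a scalar relation. Section~\ref{sec:proofs_laws} proves the asymptotic laws, and Section~\ref{sec:proofs_sub} the estimate on the relaxation time. Facts on Laplace transforms are collected in Appendix~\ref{sec:aux}.

\section{Main results}
\label{sec:main}
We write $y\asymp z$ if $cz\leq y\leq Cz$ for positive constants $c,C$, and we set
\[
\zeta:=\zeta(2)=\frac{\pi^2}{6},\qquad \vartheta:=\frac{\zeta(3)}{\zeta(2)}.
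\]

\subsection{The reduced potential and preliminary results}
Fix an admissible map $F^c$. Objects attached to it carry the superscript $c$, and $f:=\phi^c(\infty)\in[0,1)^M$.

\begin{assumption}
\label{ass:main}
\begin{enumerate}[label=(\alph*)]
\item The matrix $\diag((1-f_q)^2)\,DF^c(f)$ is irreducible and has spectral radius $1$. By the Perron--Frobenius theorem, $DH^c(f)$ then has rank $M-1$, and we fix vectors $h,\ell$ with positive entries such that
\[
DH^c(f)h=0,\qquad \ell^TDH^c(f)=0,\qquad \ell\cdot h=1.
\]
\item The singularity is of higher order: $\ell\cdot D^2H^c(f)[h,h]=0$.
\end{enumerate}
\end{assumption}

This assumption is in force in the rest of the paper. In the language of \cite{Gbook}, Item (b) says that the exponent parameter $\lambda$ equals $1$.

Consider the map
\[
\Xi(p):=\big(\ell\cdot(p-f),\ H(p)-(\ell\cdot H(p))h\big)\in\R\times\ell^\perp .
\]
For $F=F^c$, its differential at $f$ is $v\mapsto(\ell\cdot v,DH^c(f)v)$, which is injective. Hence $\Xi$ is a diffeomorphism near $f$, uniformly for $F$ near $F^c$. For small $x$, put $P(x):=\Xi^{-1}(x,0)$. Then
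\begin{equation}
\label{eq:P}
\ell\cdot(P(x)-f)=x,\qquad H(P(x))=\Delta(x)h
\end{equation}
for a scalar function $\Delta$. Let $\ell_x$ be the vector orthogonal to $DH(P(x))\ell^\perp$ with $\ell_x\cdot h=1$. Differentiating \eqref{eq:P} gives
\begin{equation}
\label{eq:ellx}
\ell_x^TDH(P(x))=\Delta'(x)\,\ell^T .
\end{equation}
At $(x,F)=(0,F^c)$ we have $P=f$, $P'=h$, $\ell_x=\ell$ and $\Delta=\Delta'=\Delta''=0$. The \emph{reduced potential} is
\begin{equation}
\label{eq:V}
V(x):=\frac{2\Delta(x)}{\ell_x\cdot D^2F(P(x))[P'(x),P'(x)]}.
\end{equation}
By Item (b), the denominator equals $\sum_q\ell_q\Psi''(f_q)h_q^2>0$ at $(0,F^c)$. So $V$ is analytic in $(x,F)$ near that point. When $M=1$ we take $h=\ell=1$, and then
\[
P(x)=f+x,\qquad V(x)=\frac{2(\Psi-F)(f+x)}{F''(f+x)}.
\]

We follow the solution through the strictly decreasing function
\[
g(t):=\ell\cdot(\phi(t)-f).
\]
Given a small $x_0>0$, let $x_*$ be the largest zero of $V$ in $[-x_0,x_0]$, with $x_*:=-x_0$ if there is none.

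\begin{proposition}
\label{prop:prelim}
There are an integer $k\geq3$ and $\mu>0$ such that $V^c(x)=\mu x^k+O(x^{k+1})$. For every small enough $x_0$, there is a neighborhood $\cU$ of $F^c$ among admissible maps such that, for $F\in\cU$:
\begin{enumerate}[label=(\alph*)]
\item for each $x\in(x_*,x_0]$, one has $V(x)>0$ and there is a unique $T(x)>0$ with $g(T(x))=x$;
\item if $V(x_*)=0$, then $\phi(\infty)=P(x_*)$.
\end{enumerate}
\end{proposition}
The integer $k$ is the order of the singularity. In all statements below, $x_0$ is fixed small enough, and then $\cU$ is chosen small enough.

\subsection{A uniform estimate on passage times}
The error in our estimates is measured by
\[
\cE(x):=1+\int_x^{x_0}\frac{|V''(y)|}{\sqrt{V(y)}}\,\rmd y .
\]

\begin{theorem}
\label{th:passage}
There are constants $c_0,C>0$ such that, for all $F\in\cU$ and all $x\in(x_*,x_0]$ satisfying $V'(x)^2\leq c_0V(x)$,
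\begin{equation}
\label{eq:passage}
\left|\log T(x)-\int_x^{x_0}\sqrt{\frac{\zeta}{V(y)}}\,\rmd y+\frac{\vartheta}{2}\log V(x)\right|\leq C\,\cE(x)
\end{equation}
and
\begin{equation}
\label{eq:factor}
|\phi(T(x))-P(x)|\leq C\sqrt{V(x)} .
\end{equation}
\end{theorem}

\begin{remark}
The condition $V'^2\leq c_0V$ holds on all of $(x_*,x_0]$ unless $x_*$ is a simple zero of $V$. In that case it only removes an interval of length of order $V'(x_*)$ next to $x_*$ (Lemma~\ref{lem:geometry}). This last stage of the relaxation is the subject of Theorem~\ref{th:gap}.
\end{remark}

\subsection{Asymptotic laws at and near the singularity}
We begin with the singular parameter itself.

\begin{theorem}[Critical decay]
\label{th:critical}
As $t\to\infty$,
\[
\phi_q^c(t)-f_q\sim h_q\left(\frac{2\pi^2}{3\mu(k-2)^2(\log t)^2}\right)^{1/(k-2)} .
\]
If $k=3$, then more precisely
\begin{equation}
\label{eq:A3}
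\phi_q^c(t)=f_q+\frac{h_q}{\mu}\left(\frac{2\pi^2}{3(\log t)^2}+24\zeta(3)\frac{\log\log t}{(\log t)^3}\right)+O\left(\frac1{(\log t)^3}\right).
\end{equation}
\end{theorem}

The next result describes the crossover for nearby parameters.

\begin{theorem}[Scaling law]
\label{th:scaling}
Let $F_\varepsilon\to F^c$ as $\varepsilon\downarrow0$, and suppose that $\varepsilon^{-k}V_\varepsilon(\varepsilon z)$ has a finite limit $Q(z)$ for every $z\in\R$. Then $Q$ is a polynomial with leading term $\mu z^k$. Let $z_*\geq-\infty$ be its largest real zero, and let $u_*:=\int_{z_*}^\infty\sqrt{\zeta/Q}\in(0,+\infty]$. Define $Y$ on $(0,u_*)$ by
\[
\int_{Y(u)}^\infty\sqrt{\frac{\zeta}{Q(z)}}\,\rmd z=u,
\]
and set $Y(u):=z_*$ for $u\geq u_*$ if $z_*$ is finite. Wherever $Y(u)$ is defined,
\[
\frac1\varepsilon\Big(\phi_\varepsilon\big(\exp(u\,\varepsilon^{1-k/2})\big)-P_\varepsilon(0)\Big)\xrightarrow[\varepsilon\to0]{}Y(u)\,h .
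\]
\end{theorem}

\begin{remark}
One has $P_\varepsilon(0)=f+O(|F_\varepsilon-F^c|)$, and $P_\varepsilon(0)=f$ when $M=1$. If $k=3$ and $Q(z)=\frac\mu4(4z^3-g_2z-g_3)$, then $Y(u)=\wp\big(u\sqrt{\mu/(4\zeta)};g_2,g_3\big)$ for $u<u_*$. This is the law of \cite{GS89}.
\end{remark}

On time windows of bounded ratio, the decay is logarithmic.

\begin{theorem}[Logarithmic law]
\label{th:log}
Let $F_n\to F^c$ and $x_n\to0$, with $x_n>x_{*,n}$ and $V_n'(x_n)^2/V_n(x_n)\to0$. Put $t_n:=T_n(x_n)$ and $b_n:=\sqrt{V_n(x_n)/\zeta}$. Then, locally uniformly in $t>0$,
\[
\frac{\phi_n(t\,t_n)-\phi_n(t_n)}{b_n}\xrightarrow[n\to\infty]{}-h\log t .
\]
\end{theorem}

\subsection{Convergence rates in the subcritical case}
Define the relaxation time by
\[
\frac1{\trel}:=-\lim_{t\to\infty}\frac1t\log|\phi(t)-\phi(\infty)| .
\]
The limit exists. It is the bottom of the support of the measure whose Laplace transform is $g-g(\infty)$.

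\begin{theorem}
\label{th:gap}
There is $C>0$ such that, for every $F\in\cU$ for which $x_*$ is a simple zero of $V$,
\begin{equation}
\label{eq:gap}
\left|\log\trel-\int_{x_*}^{x_0}\sqrt{\frac{\zeta}{V(y)}}\,\rmd y+\vartheta\log V'(x_*)\right|\leq C\,\cE(x_*).
\end{equation}
In the setting of Theorem~\ref{th:scaling}, if $z_*$ is a simple zero of $Q$, then $\cE(x_*)$ stays bounded, so that
\[
\trel\asymp V'(x_*)^{-\zeta(3)/\zeta(2)}\exp\int_{x_*}^{x_0}\sqrt{\frac{\zeta}{V(y)}}\,\rmd y .
\]
\end{theorem}

\section{Particular cases and examples}
\label{sec:examples}

\subsection{Transversal approach to a cusp}
Suppose $k=3$. Let $F\to F^c$ in such a way that $\sigma:=-V(0)\neq0$ and $|F-F^c|=O(|\sigma|)$. Then $V'(x)=3\mu x^2+O(|x|^3+|\sigma|)$. Hence $x_*=(\sigma/\mu)^{1/3}(1+O(|\sigma|^{1/3}))$ and $V'(x_*)\asymp|\sigma|^{2/3}$. On $(x_*,x_0]$,
\[
\frac{\mu(x^3-x_*^3)}{V(x)}=1+O(|x|+|x_*|),\qquad |V''(x)|\leq C(|x|+|x_*|).
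\]
Since $\int_{x_*}^{x_0}(|x|+|x_*|)(x^3-x_*^3)^{-1/2}\rmd x$ is bounded, so is $\cE(x_*)$. For the same reason, replacing $V$ by $\mu(x^3-x_*^3)$ changes the integral in \eqref{eq:gap} by $O(1)$. With $\pm$ the sign of $\sigma$, we obtain
\begin{equation}
\label{eq:cusp}
\trel\asymp|\sigma|^{-4\zeta(3)/\pi^2}\exp\big(c_\pm|\sigma|^{-1/6}\big),\qquad c_\pm=\frac{\pi}{\sqrt6\,\mu^{1/3}}\int_{\pm1}^\infty\frac{\rmd z}{\sqrt{z^3\mp1}} .
\end{equation}
For $\sigma<0$, Theorem~\ref{th:log} applies at the level $x=0$. It gives the logarithmic slope $\sqrt{6|\sigma|}/\pi$ predicted in \cite{GH,GSp02}.

\subsection{The $F_{13}$ model}
Take $M=1$ and $F^c(y)=\frac98y+\frac{27}8y^3$. Then
\[
\Psi(y)-F^c(y)=\frac{y(3y-1)^3}{8(1-y)},
\]
so $f=\frac13$, $k=3$ and $\mu=\frac12$. Theorem~\ref{th:critical} gives $\phi^c(t)-\frac13\sim\frac{4\pi^2}{3}(\log t)^{-2}$. For $F=(1+\theta)F^c$, estimate \eqref{eq:cusp} holds with $\sigma=\frac{4\theta}{27(1+\theta)}$.

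\subsection{A spherical spin glass}
Consider the spherical mixed $p$-spin model with mixture polynomial $\xi$. In the normalization of \cite{DGM}, its FDT correlation function solves \eqref{eq:MCE} with $M=1$, $\tau_1=2$ and $F=4\beta^2\xi'$. In the high-temperature phase, this function is the limiting correlation of the Langevin dynamics started from the Gibbs measure \cite{DS}.

Take $\xi(y)=y^2/8+y^3/12$, so that $F(y)=\beta^2(y+y^2)$. At $\beta=1$ we have $f=0$ and $V^c(x)=x^3/(1-x)$. Thus \eqref{eq:A3} holds with $\mu=h=1$. For small $\theta:=1-\beta^2>0$ we have $x_*=0$ and, on $[0,x_0]$,
\[
V(x)=(\theta x+x^3)(1+O(x+\theta)),\qquad |V''(x)|\leq C(x+\theta).
\]
Since $\int_0^\infty(z+z^3)^{-1/2}\rmd z=\Gamma(1/4)^2/(2\sqrt\pi)$, Theorem~\ref{th:gap} gives
\[
\trel\asymp\theta^{-6\zeta(3)/\pi^2}\exp\left(\frac{\sqrt\pi\,\Gamma(1/4)^2}{2\sqrt6}\,\theta^{-1/4}\right).
\]

\section{Proofs of the reduction results}
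\label{sec:reduction}

\subsection{Notation}
Let $X$ be a standard exponential random variable. A continuous function $w$ on $(0,+\infty)$ is \emph{moderate} if $|w(t)|\leq C(t^{-1/4}+t)$ for some $C$. For such $w$ and $s>0$, set
\begin{gather*}
\tilde w(s):=\E\,w(X/s)=s\int_0^\infty e^{-st}w(t)\,\rmd t,\\
d_w(s):=s\,\tilde w'(s)=\E[(1-X)w(X/s)],\qquad m_w(s):=\sup_{v\geq1}v^{-1/8}|d_w(vs)| .
\end{gather*}
We write $\Cov_s(w_1,w_2)$ for the covariance of $w_1(X/s)$ and $w_2(X/s)$, and $\Var_s$ for the variance. Let $\cM$ be the set of moderate functions $\chi$ such that $-\chi'$ is completely monotone. It contains $g$ and each $\phi_q$. We abbreviate $d:=d_g$, $m:=m_g$ and $d_q:=d_{\phi_q}$, so that $d=\sum_q\ell_qd_q$.

The Laplace transform of \eqref{eq:MCE} is $\Psi(\tilde\phi_q(s))=\tau_qs+\tilde{F_q(\phi)}(s)$. Equivalently, with $\tau=(\tau_q)_q$,
\begin{equation}
\label{eq:laplace}
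H(\tilde\phi(s))=s\tau+J(s),\qquad J(s):=\E\,F(\phi(X/s))-F(\tilde\phi(s)).
\end{equation}
The function $\tilde g$ is strictly increasing, from $g(\infty)$ at $s=0$ to $g(0)$ at $s=\infty$.

\subsection{A priori estimates: proof of Proposition~\ref{prop:prelim}}
Where $V>0$, we put
\[
b(x):=\sqrt{V(x)/\zeta}.
\]

\begin{lemma}
\label{lem:apriori}
There are constants $C$ and $C_1\geq1$ with the following property. If $F$ is close enough to $F^c$ and $x=\tilde g(s)$ is close enough to $0$, then $V(x)>0$ and
\begin{gather}
|\tilde\phi(s)-P(x)|\leq CV(x),\qquad |\Delta(x)-\ell_x\cdot(s\tau+J(s))|\leq CV(x)^2,\label{eq:ap1}\\
V(x)\leq C(s+\Var_sg),\qquad s\leq Cd(s),\qquad d(s)\leq C_1b(x).\label{eq:ap2}
\end{gather}
\end{lemma}

\begin{proof}
\textit{Step 1: the distance to the curve $P$.} All components of $\tilde\phi$ increase with $s$, and $\ell$ has positive entries. Hence $|\tilde\phi(s)-\tilde\phi(s')|\leq C|\tilde g(s)-\tilde g(s')|$, and
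\[
|\tilde\phi(s)-f|\leq C|x|+C|\tilde\phi(s')-f|\quad\text{for every }s'>0.
\]
By Theorem~\ref{th:GS}, the last term is arbitrarily small if we choose $s'$ small and then $F$ close to $F^c$. We may therefore assume that $\tilde\phi(s)$ is as close to $f$ as we wish. In particular $\eta:=H(\tilde\phi(s))$ is small.

Since $\Xi^{-1}$ is Lipschitz, the vector $\tilde\phi(s)-P(x)\in\ell^\perp$ has norm at most $C|\eta|$. Expanding $H$ around $P(x)$ and using \eqref{eq:P} and \eqref{eq:ellx}, we get
\[
\ell_x\cdot\eta=\Delta(x)+O(|\eta|^2).
\]
Chebyshev's association inequality, applied to each monomial of $F$, shows that $J$ has nonnegative entries. So $\eta=s\tau+J$ has positive entries, and $\ell_x\cdot\eta\asymp|\eta|$. It follows that
\[
V(x)\asymp\Delta(x)\asymp|\eta|\asymp s+|J|,
\]
which proves \eqref{eq:ap1}. By Taylor's formula, $|J|\leq C\sum_q\Var_s\phi_q$. This is at most $C\Var_sg$, because all covariances are nonnegative. The first bound in \eqref{eq:ap2} follows.

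\medskip\noindent
\textit{Step 2: the slopes.} Differentiating the transformed equation gives
\begin{equation}
\label{eq:diff}
\Psi'(\tilde\phi_q)\,d_q=\tau_qs+d_{F_q(\phi)} .
\end{equation}
Every monomial of $F_q$ contributes a nonnegative amount to the last term. In particular $s\leq Cd(s)$.

Suppose that $\partial_iF_q^c(f)>0$. Then $F_q$ contains a term $p_iW(p)$ with coefficient bounded below, where $W$ is a monomial (possibly equal to $1$) with $W(f)>0$. By association, $\tilde{W(\phi)}\geq W(\tilde\phi)\geq c$. Lemma~\ref{lem:elem}(e) and \eqref{eq:diff} give $d_q\geq c\,d_i$. By irreducibility, $d_q\asymp d$ for all $q$.

Since $D^2F^c(f)\neq0$, some $F_q$ contains a term $p_ip_jW(p)$ with coefficient bounded below and $W(f)>0$. By association and Lemma~\ref{lem:elem}(b),
\[
J_q\geq c\,W(\tilde\phi)\Cov_s(\phi_i,\phi_j)\geq c\,d_id_j\geq c\,d^2 .
\]
As $|J|\leq CV(x)$, this is the last bound in \eqref{eq:ap2}.
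\end{proof}

For $F=F^c$, the function $\tilde g$ takes all small positive values. So $V^c>0$ to the right of $0$. Since $V^c$ is analytic and $O(x^3)$, the existence of $k\geq3$ and $\mu>0$ follows.

We now fix the constants. Set
\[
r_0:=\frac1{48C_1},\qquad c_0:=4\zeta r_0^2 .
\]
Choose $x_0<g(0)$, and then $\cU$, so small that Lemma~\ref{lem:apriori} applies for $|x|\leq x_0$, and that for all $F\in\cU$:
\begin{enumerate}[label=(C\arabic*)]
\item $|V''|\leq\zeta r_0^2$ and $\mu/2\leq V^{(k)}/k!\leq2\mu$ on $[-x_0,x_0]$;
\item $V(x_0)\geq V^c(x_0)/2$ and $|b'(x_0)|<r_0$;
\item either $V(-x_0)<0$, or $V(-x_0)>0$ and $|b'(-x_0)|<r_0$;
\item the equation $\tilde g(s_0)=x_0$ has a solution $s_0$ in a fixed compact subset of $(0,+\infty)$.
\end{enumerate}
This is possible because $k\geq3$, and by continuity in $F$. From now on, constants may depend on $x_0$ but not on $F\in\cU$.

By Lemma~\ref{lem:apriori}, $\tilde g$ never meets a zero of $V$ in $[-x_0,x_0]$. Moreover $\Var_sg\to0$ as $s\to0$. So if $g(\infty)\geq-x_0$, then \eqref{eq:ap2} and \eqref{eq:ap1} give $V(g(\infty))=0$ and $\phi(\infty)=P(g(\infty))$. Hence $g(\infty)=x_*$ when $V$ has a zero in $[-x_0,x_0]$, and $g(\infty)<-x_0$ otherwise. This proves Proposition~\ref{prop:prelim}. \qed

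For $x\in(x_*,x_0]$, we define $S(x)\in(0,s_0]$ by $\tilde g(S(x))=x$.

\subsection{Regular levels}
A level $x\in(x_*,x_0]$ is called \emph{regular} if $|b'(x)|\leq r_0$. This is the condition $V'(x)^2\leq c_0V(x)$ of Theorem~\ref{th:passage}.

\begin{lemma}
\label{lem:geometry}
If $x_*$ is not a simple zero of $V$, all levels are regular. Otherwise the regular levels form an interval $[x_1,x_0]$ with $x_1>x_*$. In that case $x_1-x_*\asymp b(x_1)\asymp V'(x_*)$, and $V'\asymp V'(x_*)$ on $[x_*,x_1]$.
\end{lemma}

\begin{proof}
We have
\begin{equation}
\label{eq:bb}
bb''=\frac{V''}{2\zeta}-b'^2 .
\end{equation}
By (C1), $b''<0$ wherever $|b'|\geq r_0$. The inequality $b'\leq-r_0$ would thus propagate to the right up to $x_0$, which (C2) forbids.

Suppose that $b'\geq r_0$ somewhere, and let $x_1<x_0$ be the largest such point. Then $b'(x_1)=r_0$ and $b'>r_0$ on $(x_*,x_1)$. By (C3), $x_*$ is a zero of $V$. Also $x_1-x_*\leq b(x_1)/r_0$ and $V'(x_1)=2\zeta r_0b(x_1)$. So (C1) gives $|V'-V'(x_1)|\leq V'(x_1)/2$ on $[x_*,x_1]$. The zero is therefore simple, and the remaining estimate follows from $\zeta b(x_1)^2=\int_{x_*}^{x_1}V'$. Conversely, $b'\to+\infty$ at a simple zero.
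\end{proof}

\subsection{The scalar relation}
At regular levels, the whole system reduces to one equation for a variance.

\begin{proposition}
\label{prop:scalar}
Let $x$ be regular, $s=S(x)$ and $b=b(x)$. Then
\begin{gather}
b\geq c\,s^{1/48},\qquad m(s)\leq\max(C_1b,\,Cs^{1/8})\leq C'b,\qquad d(s)\asymp b,\label{eq:mb}\\
|\phi(t/s)-\tilde\phi(s)|\leq Cb\,(t^{-1/8}+t)\quad\text{for all }t>0,\label{eq:pointwise}\\
\Var_sg=V(x)+O(b^3).\label{eq:scalar}
\end{gather}
\end{proposition}

\begin{proof}
\textit{Step 1: proof of \eqref{eq:mb} and \eqref{eq:pointwise}.} All levels in $[x,x_0]$ are regular. By \eqref{eq:ap2}, the derivative of $\log b(\tilde g)$ with respect to $\log s$ is therefore bounded by $r_0C_1=1/48$ on $[s,s_0]$. Hence
\[
b(\tilde g(vs))\leq v^{1/48}b\qquad\text{for }1\leq v\leq s_0/s.
\]
The choice $v=s_0/s$ gives the first bound in \eqref{eq:mb}, and also
\begin{equation}
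\label{eq:far}
b\,v^{1/8}\geq c\qquad\text{whenever }vs\geq s_0 .
\end{equation}
Since $d$ is bounded, and $d\leq C_1b(\tilde g)$ on $[s,s_0]$, the bound on $m$ follows. As $d_q\leq Cd$, Lemma~\ref{lem:elem}(c) then gives \eqref{eq:pointwise}.

It remains to bound $d(s)$ from below. By Lemma~\ref{lem:elem}(a), for $v\geq1$,
\[
d(vs)\leq\min\big(v\,d(s),\,Cb\,v^{1/8}\big)\leq Cd(s)^{1/7}b^{6/7}v^{1/4}.
\]
Lemma~\ref{lem:elem}(d) yields $\Var_sg\leq Cd(s)^{2/7}b^{12/7}$. The same bound holds for $s$, because $s\leq C\min(d(s),b^{48})$. By \eqref{eq:ap2}, $b^2\leq Cd(s)^{2/7}b^{12/7}$, that is, $d(s)\geq cb$.

\medskip\noindent
\textit{Step 2: the components are aligned.} Let $\mathbf d=(d_q)_q$. In \eqref{eq:diff}, expand $F$ to first order around $\tilde\phi(s)$ and use \eqref{eq:pointwise}. This gives $DH(\tilde\phi(s))\,\mathbf d(s)=O(b^2)$. By \eqref{eq:ap1}, we may replace $\tilde\phi(s)$ by $P(x)$ in this estimate. So $D\Xi(P(x))$ maps $\mathbf d(s)-d(s)P'(x)$ to a vector of size $O(b^2)$, and
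\begin{equation}
\label{eq:aligned}
|\mathbf d(s)-d(s)P'(x)|\leq Cb^2 .
\end{equation}
Fix $i$ and put $w:=\phi_i-P_i'(x)g$. We claim that $|d_w(vs)|\leq Cb^2v^{1/4}$ for $v\geq1$. If $vs\leq s_0$, apply \eqref{eq:aligned} at the level $x'=\tilde g(vs)$, and note that $d(vs)$ and $x'-x$ are both $O(bv^{1/8})$. If $vs\geq s_0$, use \eqref{eq:far} and the boundedness of $d_w$.

By Lemma~\ref{lem:elem}(d) and \eqref{eq:pointwise}, $\Cov_s(w,\phi_j)=O(b^3)$ for every $j$. Hence also $\Cov_s(w,g)=O(b^3)$, and
\[
\Cov_s(\phi_i,\phi_j)=P_i'(x)P_j'(x)\Var_sg+O(b^3).
\]

\medskip\noindent
\textit{Step 3: conclusion.} A second-order expansion of $F$, together with \eqref{eq:pointwise} and \eqref{eq:ap1}, gives
\begin{align*}
J(s)&=\frac12\sum_{i,j}\partial_i\partial_jF(P(x))\Cov_s(\phi_i,\phi_j)+O(b^3)\\
&=\frac12D^2F(P(x))[P'(x),P'(x)]\Var_sg+O(b^3).
\end{align*}
Insert this in \eqref{eq:ap1}. Since $s=O(b^3)$, definition \eqref{eq:V} gives \eqref{eq:scalar}.
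\end{proof}

\section{Proofs of the asymptotic laws}
\label{sec:proofs_laws}

\subsection{Proof of Theorem~\ref{th:passage}}
\subsubsection{Preliminary}
On the set of regular levels, define
\[
U(x):=\int_x^{x_0}\frac{\rmd y}{b(y)}-\vartheta\log b(x),\qquad a(x):=-\frac1{U'(x)}=\frac{b(x)}{1+\vartheta b'(x)} .
\]
Note that $b/2\leq a\leq2b$. Fix $\Lambda\geq1$ such that $|V'''|\leq\Lambda r_0$ on $[-x_0,x_0]$ for all $F\in\cU$, and set
\[
\omega:=\Lambda b+b'^2+|V''| .
\]
By \eqref{eq:bb}, $|bb''|\leq b'^2+|V''|$. Consequently
\begin{equation}
\label{eq:omega}
|bb''|\leq\omega,\qquad b|\omega'|\leq2r_0\,\omega\ \text{ a.e.},\qquad \int_x^{x_0}\frac\omega b\leq C\,\cE(x).
\end{equation}
For the last bound we used $b'^2/b=V''/(2\zeta b)-b''$ and $|b'|\leq r_0$.

\subsubsection{A technical lemma}
The inverse function of $U$ is close to an exponential.

\begin{lemma}
\label{lem:ode}
Let $x\leq x'$ be regular levels, $u'=U(x)-U(x')$ and $r=b'(x)$. Then
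\begin{gather*}
\left|x'-x-a(x)\int_0^{u'}e^{ru}\rmd u\right|\leq C\omega(x)a(x)\big(e^{6r_0u'}-1\big),\\
\int_x^{x'}\frac\omega b\geq c\,\omega(x)\min(u',1).
\end{gather*}
\end{lemma}

\begin{proof}
For $0\leq u\leq u'$, define $y(u)$ by $U(y(u))=U(x)-u$. Then $y'=a(y)$. By \eqref{eq:omega},
\[
e^{-4r_0u}\leq\frac{\omega(y(u))}{\omega(x)}\leq e^{4r_0u}.
\]
This gives the second claim, since $\rmd y/b\geq\rmd u/2$.

Next, $|\frac{\rmd}{\rmd u}b'(y)|\leq2\omega(y)$, and $\frac{\rmd}{\rmd u}\log a(y)=a'(y)=b'(y)+O(\omega(y))$. Two integrations give
\[
\left|\log\frac{a(y(u))}{a(x)}-ru\right|\leq C\omega(x)e^{4r_0u}.
\]
Since $|b'|\leq r_0$, both $a(y(u))/a(x)$ and $e^{ru}$ are at most $4e^{2r_0u}$. Hence
\[
|y'(u)-a(x)e^{ru}|\leq C\omega(x)a(x)e^{6r_0u}.
\]
Integrating over $[0,u']$ proves the first claim.
\end{proof}

\subsubsection{Trapping the time shift}
We prove that, for every regular level $\bar x$,
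\begin{equation}
\label{eq:shift}
|\log S(\bar x)+U(\bar x)|\leq C\,\cE(\bar x).
\end{equation}
Set $\Theta(s):=\log s+U(\tilde g(s))$ for $s\in[S(\bar x),s_0]$. Both $\Theta(s_0)$ and $s\Theta'(s)=1-d(s)/a(\tilde g(s))$ are bounded. Fix a sign $\pm$ and a constant $K>0$, and let $s$ be a point of $[S(\bar x),s_0]$ where
\[
\pm\Theta(s)-K\int_{\tilde g(s)}^{x_0}\frac\omega b
\]
is maximal. We will show that $s>s_0/2$ when $K$ is large enough, independently of $F$ and $\bar x$. The maximum is then bounded above by a constant, and \eqref{eq:shift} follows from \eqref{eq:omega}.

Suppose that $s\leq s_0/2$. Write $x=\tilde g(s)$ and $r=b'(x)$, and let $a,b,\omega$ denote values at $x$. The constants below do not depend on $K$. We compare $g$ with
\[
\chi(t):=a\,\psi_r(st),
\]
where $\psi_r\in\cM$ is defined in \eqref{eq:psi}. By \eqref{eq:varpsi} and the definition of $a$,
\[
\Var_s\chi=\frac{\zeta b^2\,(1+2\vartheta r+O(r^2))}{(1+\vartheta r)^2}=V(x)(1+O(r^2)).
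\]
Together with \eqref{eq:scalar}, this gives
\begin{equation}
\label{eq:vardiff}
|\Var_sg-\Var_s\chi|\leq C\omega a^2 .
\end{equation}

We now estimate the increments of $\tilde w$, where $w:=g-\chi$. Let $1\leq v\leq s_0/s$, $x'=\tilde g(vs)$ and $u'=U(x)-U(x')$. By \eqref{eq:mb} and \eqref{eq:ap2},
\[
c\log v\leq u'\leq2C_1\log v .
\]
In particular $e^{6r_0u'}\leq v^{1/4}$. Lemma~\ref{lem:ode} therefore gives
\[
\tilde w(vs)-\tilde w(s)=a\int_{\log v}^{u'}e^{ru}\rmd u+O\big(\omega a\,(v^{1/4}-1)\big).
\]
Since $\Theta(vs)-\Theta(s)=\log v-u'$, the maximality of $s$ implies
\[
\pm(u'-\log v)\geq K\int_x^{x'}\frac\omega b .
\]
The right-hand side is nonnegative. By Lemma~\ref{lem:ode}, it is at least $cK\omega\log v$ when $v\leq2$.

For $v\geq s_0/s\geq2$, we use instead \eqref{eq:far} and $\omega\geq b$:
\[
|\tilde w(vs)-\tilde w(s)|\leq C+Cbv^{1/8}\leq Cb^2v^{1/4}\leq C\omega a\,(v^{1/4}-1).
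\]
Thus, for a suitable constant $C_2$, the function $w_1(t):=\pm w(t)+C_2\omega a\,\psi_{1/4}(st)$ satisfies
\[
\tilde w_1(vs)-\tilde w_1(s)\geq cK\omega a\,\mathbf 1_{v\leq2}\log v\qquad\text{for all }v\geq1 .
\]
By Lemma~\ref{lem:cov}, $\Cov_s(w_1,g)\geq0$. By the same lemma and the explicit measure \eqref{eq:rhopsi}, $\Cov_s(w_1,\chi)\geq cK\omega a^2$. On the other hand, \eqref{eq:vardiff} and the Cauchy--Schwarz inequality give
\[
\Cov_s(w_1,g+\chi)=\pm(\Var_sg-\Var_s\chi)+C_2\omega a\Cov_s\big(\psi_{1/4}(s\,\cdot),g+\chi\big)\leq C\omega a^2 .
\]
Hence $cK\leq C$, which fails for large $K$. This proves \eqref{eq:shift}.

\subsubsection{Back to the time variable}
It remains to show that $T(x)S(x)\asymp1$ for regular $x$. Indeed, \eqref{eq:passage} then follows from \eqref{eq:shift}, and \eqref{eq:factor} follows from \eqref{eq:pointwise} and \eqref{eq:ap1}.

By \eqref{eq:mb}, there is a constant $c_1\in(0,s_0]$ such that $m(s)\leq C_1b(\tilde g(s))$ whenever $s\leq c_1$ and $\tilde g(s)$ is regular. Let $s=1/T(x)$ and $x'=\tilde g(s)$. By Lemma~\ref{lem:elem}(c), $x'\geq x$.

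If $s\leq c_1$, then $x'$ is regular, and the same lemma gives $x'-x\leq20C_1b(x')$. As $20C_1r_0\leq1/2$, we have $b\geq b(x')/2$ on $[x,x']$. Using $d\asymp b$,
\[
0\leq\log\frac s{S(x)}\leq C\int_x^{x'}\frac{\rmd y}{b(y)}\leq C .
\]
If $s>c_1$, then $g(1/c_1)\leq x\leq x_0$. After shrinking $\cU$, we have $g(1/c_1)\geq g^c(1/c_1)/2>0$. By continuity in $F$, both $T(x)$ and $S(x)$ then lie in a fixed compact subset of $(0,+\infty)$. This concludes the proof of Theorem~\ref{th:passage}. \qed

\subsection{Proof of Theorem~\ref{th:critical}}
For $F=F^c$ we have $x_*=0$, and all levels are regular. Moreover $|V''|/\sqrt V\leq Cx^{k/2-2}$, so $\cE$ is bounded. By \eqref{eq:passage} with $x=g(t)$,
\[
\log t\sim\frac2{k-2}\sqrt{\frac\zeta\mu}\;g(t)^{1-k/2}.
\]
By \eqref{eq:factor}, $\phi^c=f+hg+O(g^2+g^{k/2})$. This proves the first claim.

If $k=3$, then $\log V(g(t))=-6\log\log t+O(1)$, and \eqref{eq:passage} reads
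\[
2\sqrt{\frac{\zeta}{\mu g(t)}}=\log t-3\vartheta\log\log t+O(1).
\]
Solving for $g(t)$ gives \eqref{eq:A3}. \qed

\subsection{Proof of Theorem~\ref{th:scaling}}
\label{sec:proof_scaling}
By Taylor's formula and (C1),
\[
V_\varepsilon(x)=\sum_{i<k}\alpha_{i,\varepsilon}x^i+\mu_\varepsilon(x)x^k,
\]
where $\mu_\varepsilon(x)\in[\mu/2,2\mu]$ tends to $\mu$ as $(\varepsilon,x)\to0$. The hypothesis thus means that each $\varepsilon^{i-k}\alpha_{i,\varepsilon}$ converges. So $Q$ is a polynomial with leading term $\mu z^k$, the convergence holds in $C^2_{\rm loc}$, and
\begin{equation}
\label{eq:Vbounds}
|V_\varepsilon^{(i)}(x)|\leq C(\varepsilon+|x|)^{k-i},\qquad i=0,1,2 .
\end{equation}

Fix $z>z_*$. For small $\varepsilon$, we have $V_\varepsilon(x)\geq c_z(\varepsilon+|x|)^k$ on $[\varepsilon z,x_0]$. Indeed, the term of degree $k$ dominates when $x/\varepsilon$ is large, and the convergence to $Q$ handles the remaining range. Hence the level $\varepsilon z$ is regular and $\cE(\varepsilon z)$ is bounded. Theorem~\ref{th:passage} and dominated convergence give
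\[
\varepsilon^{k/2-1}\log T_\varepsilon(\varepsilon z)\to\int_z^\infty\sqrt{\frac\zeta Q},\qquad
\frac{\phi_\varepsilon(T_\varepsilon(\varepsilon z))-P_\varepsilon(0)}\varepsilon\to zh .
\]
Each component of $\phi_\varepsilon$ is decreasing. This proves the result for $u<u_*$, and the upper bound for $u\geq u_*$.

If $z_*$ and $u_*$ are both finite, then $z_*$ is a simple zero of $Q$. So $x_*$ is a zero of $V_\varepsilon$ and $x_*/\varepsilon\to z_*$. The lower bound for $u\geq u_*$ follows from $\phi_\varepsilon\geq\phi_\varepsilon(\infty)=P_\varepsilon(x_*)$. \qed

\subsection{Proof of Theorem~\ref{th:log}}
The key point is that the logarithm is characterized by its variance.

\begin{proposition}
\label{prop:liouville}
If $\chi\in\cM$ and $\Var_s\chi=\zeta$ for all $s>0$, then $\chi(t)+\log t$ is constant.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:elem}(b), $0\leq d_\chi\leq\sqrt\zeta$. Let $\bar d$ be either the supremum or the infimum of $d_\chi$, and choose $s_n$ with $d_\chi(s_n)\to\bar d$. By Lemmas~\ref{lem:elem}(c) and~\ref{lem:compact}, a subsequence of $\chi(\cdot/s_n)-\tilde\chi(s_n)$ converges to some $\chi_1\in\cM$. This limit satisfies $\Var_s\chi_1=\zeta$ for all $s$, and $d_{\chi_1}$ has a global extremum, equal to $\bar d$, at $s=1$.

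The function $w(t):=-t\chi_1'(t)$ is bounded by Lemma~\ref{lem:elem}(a), and $\tilde w=d_{\chi_1}$. Differentiating $\Var_s\chi_1=\zeta$ in $s$ gives $\Cov_s(w,\chi_1)=0$. By Lemma~\ref{lem:cov}, this is the linear renewal equation
\[
\int_{[0,\infty)}\frac{d_{\chi_1}(s+\gamma)-d_{\chi_1}(s)}\gamma\,\frac s{s+\gamma}\,\rho_{\chi_1}(\rmd\gamma)=0,\qquad s>0 .
\]
If $d_{\chi_1}(s)=\bar d$, the integrand has constant sign. So $d_{\chi_1}(s+\gamma)=\bar d$ for every $\gamma$ in the support of $\rho_{\chi_1}$.

An affine function has variance proportional to $s^{-2}$. So $\chi_1$ is not affine, and this support contains some $\gamma_0>0$. By induction, the Laplace transform of $w-\bar d$ vanishes at $1+j\gamma_0$ for all integers $j\geq0$. By the Weierstrass approximation theorem, $w\equiv\bar d$. Thus $\chi_1+\bar d\log t$ is constant, and $\Var(\log X)=\zeta$ forces $\bar d=1$.

The supremum and the infimum of $d_\chi$ are therefore both equal to $1$. So $\tilde\chi(s)-\log s$ is constant, and we conclude by uniqueness of the Laplace transform.
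\end{proof}

We turn to Theorem~\ref{th:log}. We have $b_n\to0$ and $V_n'(x_n)=o(b_n)$. Also $V_n''(x_n+zb_n)\to0$ locally uniformly in $z$. Hence, locally uniformly in $z$,
\[
V_n(x_n+zb_n)=(\zeta+o(1))b_n^2,\qquad V_n'(x_n+zb_n)=o(b_n).
\]
In particular, these levels are regular for large $n$. Let $s_n=S_n(x_n)$ and
\[
\chi_n(t):=\frac{g_n(t/s_n)-x_n}{b_n}.
\]
By \eqref{eq:pointwise}, Lemma~\ref{lem:compact} applies to $(\chi_n)$, and $\tilde g_n(vs_n)=x_n+O(b_n)$ for each fixed $v>0$. So \eqref{eq:scalar} gives $\Var_v\chi_n\to\zeta$ for each $v>0$. By Proposition~\ref{prop:liouville} and $\tilde\chi_n(1)=0$, the only limit point of $(\chi_n)$ is the function $\psi_0$ of \eqref{eq:psi}.

Lemma~\ref{lem:compact} also applies to each component of $(\phi_n(\cdot/s_n)-\tilde\phi_n(s_n))/b_n$. By \eqref{eq:ap1}, the transform of this vector at $v$ is
\[
\frac{P_n(\tilde g_n(vs_n))-P_n(x_n)}{b_n}+O(b_n)\xrightarrow[n\to\infty]{}h\,\tilde\psi_0(v).
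\]
The vector therefore converges to $h\psi_0$ locally uniformly. Since $t_ns_n\asymp1$, the theorem follows. \qed

\section{Proofs concerning the subcritical case}
\label{sec:proofs_sub}
We prove Theorem~\ref{th:gap}. Let $x_*$ be a simple zero of $V$, and let $x_1$ be given by Lemma~\ref{lem:geometry}. Set
\[
\delta:=V'(x_*),\qquad s_1:=S(x_1),\qquad p:=\phi(\infty)=P(x_*),\qquad G:=\phi-p,
\]
and $g_*:=g-x_*=\ell\cdot G$. Then $0\leq G_q\leq Cg_*$ and $\Delta'(x_*)\asymp\delta$. By Lemma~\ref{lem:geometry} and Proposition~\ref{prop:scalar},
\begin{equation}
\label{eq:s1}
\tilde g_*(s_1)\asymp\delta,\quad m(s_1)\leq C\delta,\quad s_1\leq C\delta^2,\quad g_*(t/s_1)\leq C\delta\,t^{-1/8}\ \text{ for }t\leq1 .
\end{equation}
Lemma~\ref{lem:geometry} also gives $\int_{x_*}^{x_1}\rmd y/b\leq C$ and $b(x_1)\asymp\delta$. In view of \eqref{eq:shift} at the level $x_1$, estimate \eqref{eq:gap} will follow from
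\begin{equation}
\label{eq:goal}
\trel\asymp1/s_1 .
\end{equation}

\subsection{The lower bound}
Suppose that $1/\trel=vs_1$ with $v\geq1$. Then $g_*$ is the Laplace transform of a measure carried by $[vs_1,+\infty)$. For $\gamma$ in this set,
\[
\frac{vs_1}{vs_1+\gamma}\geq\frac v2\,\frac{s_1}{s_1+\gamma}.
\]
Hence $\tilde g_*(vs_1)\geq cv\delta$. On the other hand, by \eqref{eq:s1},
\[
\tilde g_*(vs_1)\leq\tilde g_*(s_1)+8m(s_1)v^{1/8}\leq C\delta v^{1/8}.
\]
So $v\leq C$, and $\trel\geq c/s_1$.

\subsection{Entrance in the subcritical neighborhood}
We show that
\begin{equation}
\label{eq:entrance}
g_*(L/s_1)\leq\frac{C\delta}{\log L}\qquad\text{for all }L>1 .
\end{equation}
For $s\leq s_1$, Lemma~\ref{lem:geometry} and \eqref{eq:ap2} give
\[
c\,\delta\,\tilde g_*(s)\leq V(\tilde g(s))\leq Cs+C\,\E\big[(g(X/s)-g(1/s))^2\big].
\]
Let $B:=g_*(\min(X,1)/s_1)$, which is at most $C\delta(1+X^{-1/8})$. Since $g_*$ decreases to $0$, we have $|g(X/s)-g(1/s)|\leq B$ for $s\leq s_1$, and
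\[
\int_0^{s_1}|g(X/s)-g(1/s)|\,\frac{\rmd s}s=\left|\int_{1/s_1}^{X/s_1}g_*(t)\,\frac{\rmd t}t\right|\leq B\,|\log X| .
\]
Therefore
\[
\delta\int_0^{s_1}\tilde g_*(s)\,\frac{\rmd s}s\leq Cs_1+C\,\E\big[B^2|\log X|\big]\leq C\delta^2 .
\]
Since $\tilde g_*$ is increasing and $g_*(L/s_1)\leq\tilde g_*(s_1/L)$, this implies \eqref{eq:entrance}.

\subsection{The upper bound}
For $0<\kappa\leq s_1$ and $R\geq0$, write $\|w\|:=\int_0^Re^{\kappa t}w(t)\,\rmd t$. This quantity is submultiplicative for the convolution of nonnegative functions. An integration by parts gives $\|\nu_q\|\leq1-p_q+\kappa\|G_q\|$. The renewal equation \eqref{eq:renewal} then yields
\[
\frac{\|G_q\|}{(1-p_q)(1-p_q+\kappa\|G_q\|)}\leq\tau_q+\sum_i\partial_iF_q(p)\|G_i\|+C\|g_*^2\| .
\]
The left-hand side is at least $\Psi'(p_q)\|G_q\|-C\kappa\|G_q\|^2$. Multiply by the $q$-th entry of $\ell_{x_*}$, which is positive, and sum over $q$. By \eqref{eq:ellx},
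\[
\delta\,\|g_*\|\leq C_3\big(1+\|g_*^2\|+\kappa\|g_*\|^2\big).
\]

By \eqref{eq:entrance}, we can fix $L$, independently of $F$, such that $C_3\,g_*(L/s_1)\leq\delta/2$. Split the integral $\|g_*^2\|$ at time $L/s_1$. By \eqref{eq:s1},
\[
C_3\|g_*^2\|\leq\frac{C\delta^2}{s_1}+\frac\delta2\|g_*\| .
\]
Recall also that $1\leq C\delta^2/s_1$. So $Z(R):=s_1\|g_*\|/\delta$ satisfies, for some constant $C_4\geq1$,
\[
Z(R)\leq C_4\left(1+\frac\kappa{s_1}Z(R)^2\right).
\]
Take $\kappa=s_1/(8C_4^2)$. The inequality then excludes the value $Z(R)=2C_4$. Since $Z$ is continuous and $Z(0)=0$, we get $Z(R)<2C_4$ for all $R$. Hence $e^{\kappa t}g_*(t)$ is integrable, and $\trel\leq8C_4^2/s_1$. This proves \eqref{eq:goal} and \eqref{eq:gap}.

Finally, consider the setting of Theorem~\ref{th:scaling} with $z_*$ a simple zero of $Q$. The estimates of Section~\ref{sec:proof_scaling} show that $x_*$ is a simple zero of $V_\varepsilon$, and that $V_\varepsilon(x)\geq c(x-x_*)(\varepsilon+|x|)^{k-1}$ on $[x_*,x_0]$. By \eqref{eq:Vbounds} and $k\geq3$,
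\[
\frac{|V_\varepsilon''(x)|}{\sqrt{V_\varepsilon(x)}}\leq\frac{C}{\sqrt{x-x_*}} .
\]
So $\cE(x_*)$ is bounded, which concludes the proof of Theorem~\ref{th:gap}. \qed

\appendix

\section{Auxiliary results}
\label{sec:aux}

\subsection{A comparison principle for covariances}
For $\chi\in\cM$, Bernstein's theorem provides a nonnegative measure $\rho_\chi$ on $[0,+\infty)$ such that $-\chi'(t)=\int e^{-\gamma t}\rho_\chi(\rmd\gamma)$.

\begin{lemma}
\label{lem:cov}
Let $w$ be moderate, $\chi\in\cM$ and $s>0$. Then
\begin{equation}
\label{eq:cov}
\Cov_s(w,\chi)=\int_{[0,\infty)}\frac{\tilde w(s+\gamma)-\tilde w(s)}\gamma\,\frac s{s+\gamma}\,\rho_\chi(\rmd\gamma),
\end{equation}
where the difference quotient at $\gamma=0$ means $\tilde w'(s)$. In particular, if $\tilde w\geq\tilde w(s)$ on $[s,+\infty)$, then $\Cov_s(w,\chi)\geq0$.
\end{lemma}

\begin{proof}
We have $\chi(t)-\chi(1)=\int\gamma^{-1}(e^{-\gamma t}-e^{-\gamma})\rho_\chi(\rmd\gamma)$, where the integrand equals $1-t$ at $\gamma=0$. For fixed $t$, this integrand has constant sign. Since $w(X/s)$ and $\chi(X/s)$ are square integrable, Fubini's theorem applies. It remains to note that
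\[
\Cov_s(w,e^{-\gamma t})=\frac s{s+\gamma}\big(\tilde w(s+\gamma)-\tilde w(s)\big),\qquad\Cov_s(w,-t)=\tilde w'(s).\qedhere
\]
\end{proof}

\subsection{Power functions}
For $|r|\leq1/4$, set
\begin{equation}
\label{eq:psi}
\psi_r(t):=\frac1r\left(\frac{t^{-r}}{\Gamma(1-r)}-1\right)\ \text{ if }r\neq0,\qquad\psi_0(t):=-\log t+\E\log X .
\end{equation}
These functions belong to $\cM$, and
\begin{equation}
\label{eq:rhopsi}
\tilde\psi_r(v)=\int_0^{\log v}e^{ru}\rmd u,\qquad\rho_{\psi_r}(\rmd\gamma)=\frac{\gamma^r\,\rmd\gamma}{\Gamma(1-r)\Gamma(1+r)} .
\end{equation}
The expansion $\log\Gamma(1-r)=-\Gamma'(1)r+\sum_{j\geq2}\zeta(j)r^j/j$ gives
\begin{equation}
\label{eq:varpsi}
\Var_1\psi_r=\frac1{r^2}\left(\frac{\Gamma(1-2r)}{\Gamma(1-r)^2}-1\right)=\zeta(2)+2\zeta(3)r+O(r^2).
\end{equation}

\subsection{Elementary bounds and compactness}

\begin{lemma}
\label{lem:elem}
Let $\chi,\chi_1,\chi_2\in\cM$ and $s,t>0$.
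\begin{enumerate}[label=(\alph*)]
\item For $v\geq1$, $0\leq d_\chi(s)/v\leq d_\chi(vs)\leq v\,d_\chi(s)$. Moreover $t|\chi'(t)|\leq2d_\chi(1/t)$.
\item $\Cov_s(\chi_1,\chi_2)\geq d_{\chi_1}(s)\,d_{\chi_2}(s)$.
\item $0\leq\tilde\chi(s)-\chi(1/s)\leq20\,m_\chi(s)$ and $|\chi(t/s)-\tilde\chi(s)|\leq36\,m_\chi(s)(t^{-1/8}+t)$.
\item If $w$ is moderate and $|d_w(vs)|\leq Bv^{1/4}$ for all $v\geq1$, then $|\Cov_s(w,\chi)|\leq CB\sqrt{\Var_s\chi}$, where $C$ is an absolute constant.
\item If $\chi_1,\chi_2$ are Laplace transforms of probability measures on $[0,+\infty)$, then $d_{\chi_1\chi_2}\geq d_{\chi_1}\,(\tilde\chi_2)^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Formula \eqref{eq:cov} with $w(t)=-t$ gives $d_\chi(s)=\int s(s+\gamma)^{-2}\rho_\chi(\rmd\gamma)$. So $s\,d_\chi(s)$ is nondecreasing and $d_\chi(s)/s$ is nonincreasing. The last bound follows from $e^{-z}\leq2(1+z)^{-2}$ for $z\geq0$.

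(b) By (a), $\tilde\chi_1(vs)-\tilde\chi_1(s)\geq d_{\chi_1}(s)(1-1/v)$ for $v\geq1$. Apply Lemma~\ref{lem:cov} to $w(t)=\chi_1(t)+d_{\chi_1}(s)\,st$, and use $\Cov_s(st,\chi_2)=-d_{\chi_2}(s)$.

(c) The first inequality is Jensen's, since $\chi$ is convex. Integrating the last bound of (a) gives
\[
|\chi(t/s)-\chi(1/s)|\leq m_\chi(s)\,(16\,t^{-1/8}+2t).
\]
Both remaining claims follow, because $16\,\Gamma(7/8)+2\leq20$.

(d) Apply Lemma~\ref{lem:cov} to $B\psi_{1/4}(s\,\cdot)\pm w$, and then the Cauchy--Schwarz inequality.

(e) The slope $d$ of the function $e^{-\gamma t}$ is $s\gamma/(s+\gamma)^2$. Since $s(s+\gamma+\gamma')\leq(s+\gamma)(s+\gamma')$,
\[
\frac{s(\gamma+\gamma')}{(s+\gamma+\gamma')^2}\geq\frac{s\gamma}{(s+\gamma)^2}\left(\frac s{s+\gamma'}\right)^2 .
\]
Integrate in $\gamma$ and $\gamma'$, and use Jensen's inequality in $\gamma'$.
\end{proof}

\begin{lemma}
\label{lem:compact}
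Let $\chi_n\in\cM$ satisfy $|\chi_n(t)|\leq C(t^{-1/8}+t)$ uniformly in $n$. Then a subsequence converges locally uniformly to some $\chi\in\cM$. Along it, $\tilde\chi_n(s)$, $d_{\chi_n}(s)$ and $\Var_s\chi_n$ converge to the corresponding quantities for $\chi$, for every $s>0$.
\end{lemma}

\begin{proof}
By convexity, the functions $\chi_n'$ are locally uniformly bounded. They extend holomorphically to $\{\Re t>0\}$, with $|\chi_n'(t)|\leq|\chi_n'(\Re t)|$. By Montel's theorem, a subsequence of $(\chi_n)$ converges locally uniformly together with all derivatives. The limit therefore lies in $\cM$. The last assertion follows by dominated convergence.
\end{proof}

\end{document}
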